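\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Nonlinear large deviations without smoothness terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear large deviations, mean-field approximation, metric entropy, multidirectional mean value inequality}
\subjclass[2020]{60F10, 60C05, 82B20}

\begin{abstract}
Chatterjee and Dembo approximated the upper tail of a function of $n$ independent Bernoulli variables by a variational problem, up to a complexity term and a smoothness term. We show that the smoothness term can be deleted and the complexity term reduced to the metric entropy of the set of gradients on $[0,1]^n$, with no passage to the convex hull. We also prove a matching lower bound, whose error is a universal multiple of the same entropy plus $\log n$. Neither bound involves second derivatives, and both are sharp. When the gradient is controlled only on $\{0,1\}^n$, we improve the original upper bound under its own hypotheses and show that a smoothness correction is then unavoidable, even for multilinear polynomials.
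\end{abstract}

\maketitle

\section{Introduction}
\subsection{A motivating example}\label{motiv}
Let $Y=(Y_1,\ldots,Y_n)$ have independent $Bernoulli(p)$ coordinates, where $0<p<1$. For $x\in[0,1]^n$ put $I_p(x):=\sum_i I_p(x_i)$, where
\[
I_p(u):=u\log\frac up+(1-u)\log\frac{1-u}{1-p}\,.
\]
The mean-field prediction for a function $f:[0,1]^n\to\rr$ is that
\begin{equation}\label{approx}
\log\pp(f(Y)\ge tn)\approx-\phi_p(t)\,,\qquad \phi_p(t):=\inf\{I_p(x): f(x)\ge tn\}\,,
\end{equation}
with $\inf\emptyset=\infty$. Consider spins whose external fields depend on the total magnetization:
\begin{equation}\label{example}
f(x)=\sum_{i=1}^n x_i\,a_i(\bar x)\,,\qquad \bar x:=\frac1n\sum_{i=1}^n x_i\,,
\end{equation}
where the $a_i$ are continuously differentiable and $|a_i|,|a_i'|\le1$. Writing $\one=(1,\ldots,1)$, we have $\nabla f(x)=a(\bar x)+\theta\one$ for a number $\theta=\theta(x)\in[-1,1]$. Two real parameters determine the gradient, so $2n^2$ vectors describe it to accuracy $1/n$ in every coordinate. One would hope that this alone forces \eqref{approx} to hold with logarithmic errors.

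The known bounds in terms of gradient complexity lose a power of $n$ here, because a two-parameter set can have a large width and a large convex hull. For instance, let $n$ be a large power of two, let $m=\lfloor n^{2/5}\rfloor$, and let $\one,s^1,\ldots,s^m$ be orthogonal vectors in $\{-1,1\}^n$. Fix a smooth function $\beta$ supported in $[0,1]$, with $|\beta|,|\beta'|\le1/2$, that takes the values $\pm c_0$ for some $c_0>0$. Set
\[
a(u):=\frac u2\one+\frac1m\sum_{j=1}^m\beta(mu-j+1)s^j\,.
\]
The set of gradients contains $0$ and $\one$, so its Gaussian and Rademacher widths are at least of order $\sqrt n$. Its projection on the span of the $s^j$ contains the points $\pm c_0s^j/m$, whose convex hull contains an $m$-dimensional ball of radius $c_0n^{1/2}m^{-3/2}$. By comparing volumes, if $N$ balls of radius $\ep\sqrt n$ cover the convex hull of the gradients, then $n\ep+\log N$ is at least of order $n^{2/5}$.

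Nevertheless, Theorem \ref{mainthm} below shows that for every $f$ of the form \eqref{example}, all $p$ and $t$, and $n\ge2$,
\[
-\phi_p\Bigl(t+\frac{C\log n}{n}\Bigr)-C\log n\le\log\pp(f(Y)\ge tn)\le-\phi_p\Bigl(t-\frac1n\Bigr)+\log(2n^2)\,.
\]
Here and below, $C$ and $c$ are positive universal constants that may change from line to line.

\subsection{Goal of the paper}
Chatterjee and Dembo \cite[Theorem 1.1]{cd} discovered that \eqref{approx} holds when the gradient of $f$ can be described by few bits and $f$ is smooth enough. The error in their upper bound has a complexity term, which contains the logarithm of a covering number of the gradients, and a smoothness term, built from the supremum norms of $f$ and its first two derivatives. Their theorem was extended to other product measures by Yan \cite{yan}.

Several later results avoid second derivatives, each at a price. Eldan \cite{eldan} measures complexity by the Gaussian width of the set of gradients, and Augeri \cite{augeri2} obtained a dimension-free bound in terms of its Rademacher width. Austin \cite{austin} keeps covering numbers, but his error for the free energy is of order $\sqrt{nk}$ when the metric entropy is $k$ and the partial derivatives are of order one. The result closest to ours is that of Augeri \cite{augeri1}. Her error is linear in a metric entropy, but it is the entropy of the \emph{convex hull} of the gradients. Cook and Dembo \cite{cookdembo} work with a different hypothesis, an efficient covering of the cube by convex sets on which $f$ is nearly constant.

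The lower tail estimates that accompany these upper bounds in \cite{cd, eldan, augeri1} come from a change of measure and a second moment estimate. They lose the standard deviation of a log-likelihood ratio, typically of order $\sqrt n$, however simple the gradient is.

Our goal is to show that the metric entropy of the set of gradients itself controls the error in \eqref{approx}, linearly and in both directions. We are concerned with the general theorem and claim no new range of sparsity for subgraph counts, for which see \cite{hms, chms}.

\subsection{The main result}\label{mainsec}
Throughout, $f:[0,1]^n\to\rr$ is continuously differentiable, with partial derivatives $f_i$ that extend continuously to the boundary. Let $b_i:=\sup|f_i|$ and $b:=\max_i b_i$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell^1$ norm. For $\ep\ge0$, call a finite set $\dd\subseteq\rr^n$ an \emph{$\ep$-net for $f$} if for each $x\in[0,1]^n$ some $d\in\dd$ satisfies
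\begin{equation}\label{net}
|\nabla f(x)-d|\le\ep\sqrt n\,.
\end{equation}
Note that \eqref{net} implies $|\nabla f(x)-d|_1\le n\ep$.

\begin{thm}\label{mainthm}
Let $\dd$ be an $\ep$-net for $f$. Then for all $p\in(0,1)$ and $t\in\rr$,
\begin{equation}\label{upper}
\log\pp(f(Y)\ge tn)\le-\phi_p(t-\ep)+\log|\dd|\,.
\end{equation}
Moreover, with $k:=\log(3n|\dd|)$,
\begin{equation}\label{lower}
\log\pp(f(Y)\ge tn)\ge-\phi_p\Bigl(t+C\ep+\frac{Cbk}{n}\Bigr)-Ck\,.
\end{equation}
\end{thm}

The errors do not depend on $p$, and nothing is assumed about $\phi_p$. The proof of \eqref{upper} does not use independence: it applies to any random vector $Y$ in $[0,1]^n$ once $I_p$ is replaced by the Cram\'er transform of $Y$.

In \cite{cd}, condition \eqref{net} is imposed only for $x\in\{0,1\}^n$. The nets constructed there for subgraph counts and arithmetic progressions \cite[Lemmas 5.2 and 6.2]{cd} satisfy it on all of $[0,1]^n$, so Theorem \ref{mainthm} applies to them. We treat the weaker hypothesis in Subsection \ref{vertexsec}.

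The next result says that the coefficient $1$ of $\log|\dd|$ in \eqref{upper} is optimal, and that the loss $Ck$ in \eqref{lower} is of the right order.

\begin{thm}\label{sharpthm}
Let $p=1/2$.
\begin{enumerate}[\upshape(a)]
\item Let $n$ be a large multiple of $10$ and let $1\le N\le e^{n/50}$ be an integer. There exist $f$ with $b\le1$, a $(1/n)$-net $\dd$ for $f$ with $|\dd|\le nN$, and $t$ with $\phi_p(t)<\infty$, such that
\[
\log\pp(f(Y)\ge tn)\ge-\phi_p(t-1/n)+\log N-\log n-C\,.
\]
\item Let $A\ge1$ and $n=lm$, where $l\ge 1$ is arbitrary and $m$ is large in terms of $A$. There exist $f$ with $b\le1$, an $\ep$-net for $f$ of size $m^l$ with $\ep=1/m$, and $t$, such that
\[
\phi_p\Bigl(t+A\ep+\frac{Abk}{n}\Bigr)=0\quad\text{and}\quad\log\pp(f(Y)\ge tn)\le-\frac k{12}\,.
\]
\end{enumerate}
\end{thm}

None of the shifts of $t$ in Theorem \ref{mainthm} can be omitted either. Take $p=1/2$. The functions $\pm\ep\sum_i(x_i-1/2)^2$ have the $\ep$-net $\{0\}$, vanish at the center of the cube, and equal $\pm n\ep/4$ at every vertex. So both bounds need a shift of order $\ep$. The function $-(x_1-1/2)^2$, with $\ep$ tending to zero, shows that \eqref{lower} needs a further shift that depends on $b$.

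\subsection{Approximation of normalizing constants}
Let $I(x):=I_{1/2}(x)-n\log2$. The free energy of $f$ and its mean-field approximation are
\[
F:=\log\sum_{x\in\{0,1\}^n}e^{f(x)}\,,\qquad F_*:=\max_{x\in[0,1]^n}(f(x)-I(x))\,.
\]

\begin{thm}\label{freethm}
With $\dd$ and $k$ as in Theorem \ref{mainthm},
\[
-C\bigl(n\ep+(1+b)k\bigr)\le F-F_*\le n\ep+\log|\dd|\,.
\]
\end{thm}

This should be compared with \cite[Theorem 1.6]{cd}. For the uniform measure on $\{0,1\}^n$, the upper bound is Augeri's inequality \cite[Theorem 1.1]{augeri1} with the convex hull removed.

\subsection{Nets on the discrete cube}\label{vertexsec}
Call $\dd$ a \emph{vertex $\ep$-net for $f$} if \eqref{net} is required only for $x\in\{0,1\}^n$. Suppose now that $f$ is twice continuously differentiable up to the boundary, and let $c_{ij}$ be the supremum norm of $\partial^2f/\partial x_i\partial x_j$. These are exactly the hypotheses of \cite{cd}. Define
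\[
\sigma^2:=\sum_{i=1}^n\min\Bigl\{b_i^2,\ \frac14\sum_{j\ne i}c_{ij}^2\Bigr\}\,.
\]

\begin{thm}\label{vertexthm}
Let $\dd$ be a vertex $\ep$-net for $f$, and suppose that $\phi_p(t)<\infty$. Then for every integer $l\ge1$,
\[
\log\pp(f(Y)\ge tn)\le-\phi_p(t-\delta_l)+l\log|\dd|\,,
\]
where
\[
\delta_l:=\ep+\frac1n\sum_{i=1}^nc_{ii}+\frac\sigma n\Bigl(\frac{\phi_p(t)}{2l}\Bigr)^{1/2}\,.
\]
\end{thm}

The case $l=1$ already improves the upper bound of \cite[Theorem 1.1]{cd}. That bound has parameters $\delta,\ep'>0$ and main term $-\phi_p(t-\delta)$. It uses a vertex $\ep$-net $\dd$ with $\ep=\delta\ep'/4K$, where $K=\phi_p(t)/n$. Besides $\log|\dd|$, its error contains three terms that are at least
\[
3n\ep'\,,\qquad\frac{6K}\delta\sum_ic_{ii}\,,\qquad\frac{4K}{\delta}\Bigl(nK\sum_{i,j}c_{ij}^2\Bigr)^{1/2}\,.
\]
Suppose that none of them exceeds $nK$, since otherwise it is larger than the whole main term. Then $\delta_1\le\delta/12+\delta/6+\delta/(4\sqrt8)<\delta/2$. So every error term other than $\log|\dd|$ can be deleted, and $\delta$ can be halved as well.

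It is natural to ask whether the term involving $\sigma$ can be removed, so that \eqref{upper} would hold with vertex nets for all multilinear $f$. It cannot. Without that term, the mean-field prediction can be wrong by almost the largest possible amount.

\begin{thm}\label{counterthm}
Let $p=1/2$. For every $\eta>0$ there exist an integer $m$ and numbers $t,\delta>0$ with the following property. For every multiple $n$ of $m$ there is a multilinear polynomial $f$ with $b\le1$, whose gradient takes at most $e^{\eta n}$ values on $\{0,1\}^n$, such that
\[
\pp(f(Y)\ge tn)\ge e^{-\eta n}\quad\text{but}\quad\phi_p(t-\delta)\ge(1-\eta)n\log2\,.
\]
\end{thm}

\subsection{Open problems}
We have not been able to settle the following questions.
\begin{enumerate}
\item Let $f$ be multilinear with $b\le1$, and let $\dd$ be a vertex $\ep$-net. Is it true that $F-F_*\le C(n\ep+\log(3n|\dd|))$? Theorem \ref{counterthm} does not rule this out, because its $\delta$ is much smaller than $\eta$.
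\item The upper bound \eqref{upper} holds for every law on $[0,1]^n$. For which laws is there a matching lower bound like \eqref{lower}?
\end{enumerate}

\section{Proof sketch}
Both halves of Theorem \ref{mainthm} rest on the multidirectional mean value inequality of Clarke and Ledyaev \cite{cl1, cl2}. Suppose that $f(x)$ exceeds the maximum of $f$ over a convex set $K$. The ordinary mean value theorem gives, for each $y\in K$, a gradient having positive inner product with $x-y$. A minimax argument then gives one vector that works for all $y$, but it lies only in the convex hull of the gradients. The Clarke--Ledyaev inequality says that an actual gradient works for all $y$.

For the upper bound, take $K=\{I_p\le r\}$. The tail event is then covered by $|\dd|$ half-spaces that miss $K$, and each of them has probability at most $e^{-r}$.

For the lower bound, fix $y\in(0,1)^n$ and let $Z$ have independent $Bernoulli(y_i)$ coordinates. The value $f(Z)$ may typically be far below $f(y)$. We show that it is nearly as large as $f(y)$ with probability at least $e^{-Ck}$. To do this, write $Z_i=1_{\{\zeta_i>0\}}$ for continuous random variables $\zeta_i$, and maximize a multiple of $f(z)$ plus $\ip\zeta z$ over the solid cube. The mean value inequality, now applied at the point $y$, and a union bound over $\dd$ show that the maximum is large. The first order conditions show that the maximizer is close to a vertex with coordinates $1_{\{\zeta_i+h_i>0\}}$, where $h$ is a multiple of a point of $\dd$.

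One maximization does not bring us close enough to that vertex. We therefore repeat it twice, each time with a smaller weight on $f$. The result is a good vertex that is a sample from one of $e^{Ck}$ small tilts of the law of $Z$, which proves the claim. The likelihood ratio between $Z$ and $Y$ is controlled at the same time, by running the argument on a smooth minimum of two functions.

Thresholding uniform variables, with a cost for crossing the threshold, is a device that appears in Augeri's transportation inequality \cite{augeri2}. Random linear objectives were used for rounding by Eldan and Singh \cite{es}.

\section{Proof of the upper bounds in Theorems \ref{mainthm} and \ref{freethm}}
The first lemma is the smooth case of the Clarke--Ledyaev inequality \cite{cl1, cl2}, in a form that allows a convex penalty as in Lewis and Ralph \cite{lr}. We include the short proof.

\begin{lmm}\label{mvlmm}
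Let $K\subseteq[0,1]^n$ be nonempty, compact and convex, and let $J:K\to\rr$ be convex and continuous. For each $x\in[0,1]^n$ there is $z\in[0,1]^n$ such that
\[
f(x)-\max_K(f-J)\le\min_{y\in K}\bigl(\ip{\nabla f(z)}{x-y}+J(y)\bigr)\,.
\]
\end{lmm}
\begin{proof}
Take $\gamma<f(x)-\max_K(f-J)$, and let $(s,y^0)$ maximize
\[
\Phi(s,y):=f(x+s(y-x))+s(\gamma-J(y))
\]
over $[0,1]\times K$. Since $\Phi(1,y)<f(x)=\Phi(0,y)$ for all $y$, we have $s<1$. Put $z:=x+s(y^0-x)$. Given $y\in K$ and $0<r<1-s$, the point $y':=(sy^0+ry)/(s+r)$ lies in $K$ and satisfies
\[
x+(s+r)(y'-x)=z+r(y-x)\,,\qquad(s+r)J(y')\le sJ(y^0)+rJ(y)\,.
\]
Therefore
\[
0\ge\Phi(s+r,y')-\Phi(s,y^0)\ge f(z+r(y-x))-f(z)+r(\gamma-J(y))\,.
\]
Dividing by $r$ and letting $r\to0$ gives $\gamma\le\ip{\nabla f(z)}{x-y}+J(y)$ for every $y\in K$. Finally, let $\gamma$ increase to $f(x)-\max_K(f-J)$ and take a limit point of the corresponding points $z$.
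\end{proof}

For $r\ge0$ let $K_r:=\{y\in[0,1]^n:I_p(y)\le r\}$, and define
\[
\Psi_r(\xi,x):=\min_{y\in K_r}\ip\xi{x-y}\,,\qquad \xi\in\rr^n,\ x\in[0,1]^n\,.
\]
This function is concave in $x$, and it is $1$-Lipschitz in $\xi$ for the $\ell^1$ norm. The next lemma is a case of the classical bound for convex events (see \cite{csiszar, cookdembo}).

\begin{lmm}\label{halflmm}
For every $d\in\rr^n$, $\pp(\Psi_r(d,Y)>0)\le e^{-r}$.
\end{lmm}
\begin{proof}
Suppose that the event has probability $\pi>0$, and let $w$ be the conditional mean of $Y$ given the event. By concavity $\Psi_r(d,w)>0$, so $w\notin K_r$. By Jensen's inequality, $\pi e^{\ip\theta w}\le\ee(e^{\ip\theta Y})$ for all $\theta\in\rr^n$. Optimizing over $\theta$ gives $\pi\le e^{-I_p(w)}\le e^{-r}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{mainthm}]
We may assume that $\phi_p(t-\ep)>0$. Take $0\le r<\phi_p(t-\ep)$, so that $\max_{K_r}f<(t-\ep)n$. If $f(x)\ge tn$, then Lemma \ref{mvlmm} with $K=K_r$ and $J=0$ gives $z$ with $\Psi_r(\nabla f(z),x)>n\ep$. Hence $\Psi_r(d,x)>0$ for some $d\in\dd$. By Lemma \ref{halflmm}, $\pp(f(Y)\ge tn)\le|\dd|e^{-r}$. Now let $r$ increase to $\phi_p(t-\ep)$.
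\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{freethm}]
Let
\[
L(\xi,x):=\min_{y\in[0,1]^n}\bigl(\ip\xi{x-y}+I(y)\bigr)=\ip\xi x-\sum_{i=1}^n\log(1+e^{\xi_i})\,.
\]
This is $1$-Lipschitz in $\xi$ for the $\ell^1$ norm, and $\sum_{x\in\{0,1\}^n}e^{L(\xi,x)}=1$. Lemma~\ref{mvlmm} with $K=[0,1]^n$ and $J=I$ shows that
\[
e^{f(x)-F_*}\le e^{n\ep}\sum_{d\in\dd}e^{L(d,x)}\,.
\]
Summing over $x\in\{0,1\}^n$ completes the proof.
\end{proof}

\section{Proof of the lower bounds in Theorems \ref{mainthm} and \ref{freethm}}
The main step is the following small ball estimate.

\begin{prop}\label{keyprop}
Let $\kappa\ge1$. Let $g:[0,1]^n\to(-\infty,0]$ be continuously differentiable, with all partial derivatives in $[-1,1]$, and suppose that $g$ has a $(\kappa/n)$-net of size at most $e^\kappa$. Let $y\in(0,1)^n$ satisfy $g(y)\ge-\kappa$, and let $Z$ have independent $Bernoulli(y_i)$ coordinates. Then, with $C_0=5000$,
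\[
\pp(g(Z)\ge-C_0\kappa)\ge e^{-C_0\kappa}\,.
\]
\end{prop}

If $\kappa\ge n$, then $g\ge-2\kappa$ everywhere and there is nothing to prove. So assume that $\tau:=\kappa/n<1$. Let $\dd'$ be the net for $g$. We may assume that $\dd'\subseteq[-1,1]^n$, since projecting on this cube does not increase the distance to any gradient. Define
\begin{align*}
(a_1,a_2,a_3)&:=\tfrac13(1,\tau^{1/3},\tau^{1/2})\,,& (w_1,w_2,w_3)&:=(\tau^{2/3},\tau^{8/9},\tau)\,.
\end{align*}
These numbers satisfy
\begin{equation}\label{params}
(a_j\tau)^2\le w_j^3\,,\quad nw_j^2\le\kappa\le nw_j\quad(j=1,2,3)\,,\qquad nw_{j-1}^2\le3a_j\kappa\quad(j=2,3)\,.
\end{equation}
Let $\hh$ be the set of all sums $\sum_{j=1}^la_jd^j$ with $0\le l\le3$ and $d^j\in\dd'$. Then $\hh\subseteq[-1,1]^n$ and $|\hh|\le4e^{3\kappa}\le e^{5\kappa}$.

Put $v_i:=y_i(1-y_i)$ and $\|h\|_v^2:=\sum_iv_ih_i^2$. Let $U_1,\ldots,U_n$ be independent and uniform on $[0,1]$, and let $\zeta_i:=(y_i-U_i)/v_i$. Thus $\zeta_i$ has constant density $v_i\le1/4$ on an interval containing $[-1,1]$. For $h\in[-1,1]^n$, define a random vertex $X(h)$ by
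\[
X_i(h):=1_{\{\zeta_i+h_i>0\}}\,.
\]
Its coordinates are independent, with means $y_i+v_ih_i$. For $z\in[0,1]^n$ let
\[
J_h(z):=\sum_{i=1}^n|\zeta_i+h_i|\,|z_i-X_i(h)|=\sum_{i=1}^n\bigl((\zeta_i+h_i)_+-(\zeta_i+h_i)z_i\bigr)\,.
\]
This is a nonnegative affine function of $z$. Lastly, let
\[
W(h):=\min_{z\in[0,1]^n}\bigl(\ip h{y-z}+J_0(z)\bigr)=\sum_{i=1}^n\bigl(h_iy_i-(\zeta_i+h_i)_++(\zeta_i)_+\bigr)\,,
\]
which is $1$-Lipschitz in $h$ for the $\ell^1$ norm.

\begin{lmm}\label{goodlmm}
With probability at least $1/2$, the following hold for all $h,h'\in\hh$.
\begin{enumerate}[\upshape(i)]
\item $W(h)\le21\kappa$.
\item For $j=1,2,3$, at most $9nw_j$ indices $i$ satisfy $|\zeta_i+h_i|\le w_j$.
\item For all $z\in[0,1]^n$, $\|h-h'\|_v^2\le8(J_h(z)+J_{h'}(z))+96\kappa$.
\end{enumerate}
\end{lmm}
\begin{proof}
The $i$th summand of $W(h)$ is $W_i=h_i(y_i-T_i)$, where
\[
T_i:=\int_0^11_{\{\zeta_i+sh_i>0\}}\,ds\in[0,1]\,,\qquad\ee(T_i)=y_i+\frac{v_ih_i}2\,.
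\]
Hence $|W_i|\le1$ and $\ee(W_i)=-v_ih_i^2/2$. Since $T_i^2\le T_i$,
\[
\ee(W_i^2)\le h_i^2\bigl(y_i^2+(1-2y_i)\ee(T_i)\bigr)\le\frac32v_ih_i^2\,.
\]
The inequality $e^u\le1+u+u^2$ for $|u|\le1$ now gives $\ee(e^{W_i/3})\le1$. By independence and Markov's inequality, (i) fails with probability at most $|\hh|e^{-7\kappa}\le e^{-2}$.

The number of indices in (ii) is a sum of $n$ independent indicators, each of mean at most $w_j/2$. Its exponential has mean at most $e^{(e-1)nw_j/2}\le e^{nw_j}$. So it exceeds $9nw_j$ with probability at most $e^{-8nw_j}\le e^{-8\kappa}$, and (ii) fails with probability at most $3|\hh|e^{-8\kappa}\le3e^{-3}$.

For (iii), let $S_i:=\min\{|\zeta_i+h_i|,|\zeta_i+h_i'|\}$ if $X_i(h)\ne X_i(h')$, and $S_i:=0$ otherwise. Then $\sum_iS_i\le J_h(z)+J_{h'}(z)$ for every $z$. Since $1-e^{-s}\ge s/2$ on $[0,1]$,
\[
\ee(e^{-S_i})=1-2v_i\int_0^{|h_i-h_i'|/2}(1-e^{-s})\,ds\le\exp\Bigl(-\frac{v_i(h_i-h_i')^2}8\Bigr)\,.
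\]
Thus $\sum_iS_i\ge\frac18\|h-h'\|_v^2-12\kappa$ except with probability $e^{-12\kappa}$, and (iii) fails with probability at most $|\hh|^2e^{-12\kappa}\le e^{-2}$. The three failure probabilities add up to less than $1/2$.
\end{proof}

\begin{lmm}\label{roundlmm}
If \textup{(i)--(iii)} hold, then some $h\in\hh$ satisfies
\[
g(X(h))\ge-136\kappa\quad\text{and}\quad\|h\|_v^2\le4608\kappa\,.
\]
\end{lmm}
\begin{proof}
Start with $h^0:=0$. For $j=1,2,3$, let $z^j$ maximize $a_jg-J_{h^{j-1}}$ over $[0,1]^n$, choose $d^j\in\dd'$ with $|\nabla g(z^j)-d^j|\le\tau\sqrt n$, and put $h^j:=h^{j-1}+a_jd^j\in\hh$. We will show that $h^3$ has the required properties.

First we show that $z^j$ is close to $X(h^j)$. Let $\omega:=a_j(\nabla g(z^j)-d^j)$, so that $|\omega|^2\le nw_j^3$ by \eqref{params}. The $i$th partial derivative of $a_jg-J_{h^{j-1}}$ at $z^j$ is $\zeta_i+h_i^j+\omega_i$. If $|\zeta_i+h^j_i|>|\omega_i|$, this derivative is nonzero and has the sign of $\zeta_i+h_i^j$, so maximality forces $z_i^j=X_i(h^j)$. Consequently, every index with $z_i^j\ne X_i(h^j)$ satisfies either
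\[
|\zeta_i+h_i^j|\le w_j\qquad\text{or}\qquad w_j<|\zeta_i+h_i^j|\le|\omega_i|\,.
\]
Using (ii) for the indices of the first kind, we get
\begin{align}
|z^j-X(h^j)|_1&\le9nw_j+|\omega|^2/w_j^2\le10nw_j\,,\label{close}\\
J_{h^j}(z^j)&\le9nw_j^2+|\omega|^2/w_j\le10nw_j^2\,.\label{cheap}
\end{align}

Next we bound the three maxima from below. Apply Lemma \ref{mvlmm} to the function $g/3$ at the point $y$, with $K=[0,1]^n$ and $J=J_0$. For some $z\in[0,1]^n$ and $d\in\dd'$,
\[
\frac{g(y)}3-\Bigl(\frac{g(z^1)}3-J_0(z^1)\Bigr)\le W\Bigl(\frac{\nabla g(z)}3\Bigr)\le W\Bigl(\frac d3\Bigr)+\frac\kappa3\,.
\]
By (i) and the assumption $g(y)\ge-\kappa$, this implies
\begin{equation}\label{first}
a_1g(z^1)-J_{h^0}(z^1)\ge-22\kappa\,.
\end{equation}
For $j=2,3$, we compare $z^j$ with $z^{j-1}$ and use \eqref{cheap} and \eqref{params}:
\begin{equation}\label{later}
a_jg(z^j)-J_{h^{j-1}}(z^j)\ge a_jg(z^{j-1})-10nw_{j-1}^2\ge a_j(g(z^{j-1})-30\kappa)\,.
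\end{equation}
Because each $J_h$ is nonnegative, \eqref{first} and \eqref{later} give in turn $g(z^1)\ge-66\kappa$, $g(z^2)\ge-96\kappa$ and $g(z^3)\ge-126\kappa$. Since $nw_3=\kappa$, it follows from \eqref{close} that $g(X(h^3))\ge-136\kappa$.

Because $g\le0$ and $a_j\le1/3$, the same inequalities give $J_{h^{j-1}}(z^j)\le42\kappa$ for each $j$. Also $J_{h^j}(z^j)\le10\kappa$ by \eqref{cheap} and \eqref{params}. So (iii) with $z=z^j$ yields $\|h^j-h^{j-1}\|_v^2\le512\kappa$. By the triangle inequality, $\|h^3\|_v^2\le9\cdot512\kappa=4608\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyprop}]
Let $A:=\{x\in\{0,1\}^n:g(x)\ge-136\kappa\}$. The set $\hh$ is not random. So by Lemmas \ref{goodlmm} and \ref{roundlmm}, there is a deterministic $h\in\hh$ with $\|h\|_v^2\le4608\kappa$ and $\pp(X(h)\in A)\ge e^{-5\kappa}/2$. By the Cauchy--Schwarz inequality,
\begin{align*}
\pp(X(h)\in A)^2&\le\pp(Z\in A)\sum_{x\in\{0,1\}^n}\frac{\pp(X(h)=x)^2}{\pp(Z=x)}\\
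&=\pp(Z\in A)\prod_{i=1}^n(1+v_ih_i^2)\,.
\end{align*}
Therefore $\pp(Z\in A)\ge e^{-4618\kappa}/4\ge e^{-C_0\kappa}$.
\end{proof}

To change the measure from $Z$ to $Y$ we must deal with the derivative $I_p'$, which is unbounded. The next lemma shows that a small move toward $p\one$ pays for it.

\begin{lmm}\label{cliplmm}
For any $x\in[0,1]^n$ and $R>0$ there is $y\in(0,1)^n$ such that
\[
|x-y|_1\le R\quad\text{and}\quad I_p(y)+R\max_i|I_p'(y_i)|\le I_p(x)\,.
\]
\end{lmm}
\begin{proof}
If $|x-p\one|_1\le R$, take $y=p\one$. Otherwise, for $M\ge0$ let $y_i$ be the point nearest to $x_i$ in the compact interval $\{u\in(0,1):|I_p'(u)|\le M\}$. Then $|x-y|_1$ is continuous in $M$, exceeds $R$ at $M=0$, and tends to zero as $M\to\infty$. Choose $M$ so that it equals $R$. By convexity,
\[
I_p(x_i)-I_p(y_i)\ge I_p'(y_i)(x_i-y_i)=M|x_i-y_i|\,,
\]
and summing over $i$ proves the claim.
\end{proof}

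\begin{proof}[Proof of the lower bound in Theorem \ref{mainthm}]
The bound is trivial for constant $f$, so assume that $b>0$. Note that $k\ge1$, and put
\[
\kappa:=3k\,,\qquad R:=C_0\kappa\,,\qquad B:=b+\frac{n\ep}k\,.
\]
Take any $x\in[0,1]^n$ with $f(x)\ge tn+2RB$, and let $y$ be given by Lemma~\ref{cliplmm}. Then $f(y)\ge tn+RB$. Let $\lambda_i:=I_p'(y_i)$ and $M:=\max_i|\lambda_i|$. Put $\nu:=\lambda/M$ if $M>0$, and $\nu:=0$ otherwise. Define
\[
g(z):=-\log\bigl(1+e^{(f(y)-f(z))/B}+e^{\ip\nu{z-y}}\bigr)\,.
\]
Then $g\le0$, $g(y)=-\log3\ge-\kappa$, and
\[
\nabla g(z)=\theta_1\nabla f(z)/B-\theta_2\nu
\]
for some $\theta_1,\theta_2\ge0$, depending on $z$, with $\theta_1+\theta_2\le1$. In particular, the partial derivatives of $g$ lie in $[-1,1]$. Round $\theta_1$ and $\theta_2$ down to multiples of $1/n$, and then replace $\nabla f(z)$ by a nearest point of $\dd$. This moves the vector above by at most
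\[
\Bigl(\frac2n+\frac\ep B\Bigr)\sqrt n\le\frac\kappa n\sqrt n\,.
\]
So $g$ has a $(\kappa/n)$-net of size at most $(n+1)^2|\dd|\le e^\kappa$.

Let $A:=\{z\in\{0,1\}^n:g(z)\ge-R\}$. By Proposition \ref{keyprop}, $\pp(Z\in A)\ge e^{-R}$. Every $z\in A$ satisfies $f(z)\ge f(y)-RB\ge tn$ and $\ip\nu{z-y}\le R$. The latter gives
\[
\log\frac{\pp(Z=z)}{\pp(Y=z)}=I_p(y)+\ip\lambda{z-y}\le I_p(y)+RM\le I_p(x)\,.
\]
Hence $\pp(f(Y)\ge tn)\ge\pp(Y\in A)\ge e^{-I_p(x)-R}$. Since $2RB=6C_0(bk+n\ep)$, optimizing over $x$ proves \eqref{lower} with $C=6C_0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{freethm}]
Let $x$ maximize $f-I$. Apply \eqref{lower} with $p=1/2$ and $tn=f(x)-C(n\ep+bk)$, where $C$ is the constant in that inequality. We get
\[
F\ge n\log2+tn+\log\pp(f(Y)\ge tn)\ge tn-I(x)-Ck\,,
\]
which is the required bound.
\end{proof}

\section{Proof of Theorem \ref{sharpthm}}
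\begin{proof}[Proof of part \textup{(a)}]
By Hoeffding's inequality, a Hamming ball of radius $2n/5$ contains at most $2^ne^{-n/50}$ vertices. So we can greedily choose vertices $x^1,\ldots,x^N$ at pairwise distances at least $2n/5$. The functions $u_j(x):=|x-x^j|_1/n$ are affine on $[0,1]^n$. Define
\[
f(x):=n\sum_{j=1}^N\Bigl(\frac15-u_j(x)\Bigr)_+^2\,.
\]
At any point at most one summand is nonzero. Each gradient therefore has the form $s(2x^j-\one)$ with $0\le s\le2/5$. Thus $b\le1$, and rounding $s$ to a multiple of $1/n$ gives a $(1/n)$-net of size at most $nN$.

For $0<s\le1/25$, we have $f(x)\ge sn$ exactly when $u_j(x)\le1/5-\sqrt s$ for some $j$. By convexity and symmetry, $\phi_p(s)=nI_{1/2}(1/5-\sqrt s)$. Take $t=1/100$. Then $\phi_p(t)\le\phi_p(t-1/n)+C$, and
\[
\pp(f(Y)\ge tn)\ge N\binom n{n/10}2^{-n}\ge\frac N{n+1}e^{-\phi_p(t)}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
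Divide the coordinates into $l$ blocks of size $m\ge3$, and let $S_j(x)$ be the sum of the coordinates in block $j$. With $\psi(u):=\sqrt{1+u^2}-1$, define
\[
f(x):=-\sum_{j=1}^l\psi(S_j(x)-m/2)\,.
\]
The gradient is constant on each block, with values in $[-1,1]$. So $b\le1$, and there is a $(1/m)$-net of size $m^l$. For this net, $n\ep=l\le k\le3l\log m$.

Take $t:=-A(\ep+k/n)$. Since $f(\one/2)=0$, we have $\phi_p(t+A\ep+Abk/n)=0$. Let $\theta:=1/\log m$, so that $\theta|t|n\le6Al$. Each value of $S_1(Y)$ has probability at most $m^{-1/2}$, and $\psi(u)\ge|u|-1$. By Markov's inequality,
\[
\pp(f(Y)\ge tn)\le e^{6Al}\bigl(\ee(e^{-\theta\psi(S_1(Y)-m/2)})\bigr)^l\le\Bigl(\frac{Ce^{6A}\log m}{\sqrt m}\Bigr)^l\,.
\]
For large $m$ this is at most $m^{-l/4}\le e^{-k/12}$.
\end{proof}

\section{Proof of Theorem \ref{vertexthm}}
We pass to the multilinear interpolation of $f$ and approximate its gradients by Maurey's empirical method \cite{pisier}.

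For $z\in[0,1]^n$, let $Z$ have independent $Bernoulli(z_i)$ coordinates, and put $\tilde f(z):=\ee(f(Z))$. This function is multilinear, agrees with $f$ at the vertices, and satisfies $\nabla\tilde f(z)=\ee(\nabla\tilde f(Z))$. Let $\Sigma:=\sum_ic_{ii}$. Replacing $z_i$ by $Z_i$ one coordinate at a time and using Taylor's formula, we get $|f-\tilde f|\le\Sigma/8$. At a vertex $x$,
\[
\tilde f_i(x)=\int_0^1f_i(x_1,\ldots,x_{i-1},s,x_{i+1},\ldots,x_n)\,ds\,.
\]
Hence $|\tilde f_i(x)-f_i(x)|\le c_{ii}/2$, and $\nabla\tilde f(x)$ is within $\ell^1$ distance $n\ep+\Sigma/2$ of $\dd$. The same formula shows that $\tilde f_i(x)$ is bounded by $b_i$ in absolute value, does not depend on $x_i$, and changes by at most $c_{ij}$ when $x_j$ is flipped. Together with the Efron--Stein inequality, this gives
\begin{equation}\label{variance}
\ee|\nabla\tilde f(Z)-\nabla\tilde f(z)|^2\le\sigma^2\,.
\end{equation}

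We may assume that $\phi_p(t-\delta_l)>0$. Take $0\le r<\phi_p(t-\delta_l)$, and let $x$ be a vertex with $f(x)\ge tn$. Lemma \ref{mvlmm}, applied to $\tilde f$ with $K=K_r$ and $J=0$, gives $z$ such that $\xi:=\nabla\tilde f(z)$ satisfies
\[
\Psi_r(\xi,x)>n\delta_l-\Sigma/8\,.
\]
Let $\Xi$ be the average of $l$ independent copies of $\nabla\tilde f(Z)$ for this $z$. By Pinsker's inequality, $|y-p\one|\le\sqrt{r/2}$ for all $y\in K_r$. Therefore
\[
\Psi_r(\Xi,x)\ge\Psi_r(\xi,x)+\ip{\Xi-\xi}{x-p\one}-|\Xi-\xi|\sqrt{r/2}\,.
\]
Take expectations, and use \eqref{variance} and the fact that $r\le\phi_p(t)$. We find that some realization of $\Xi$ satisfies
\[
\Psi_r(\Xi,x)>n\delta_l-\frac\Sigma8-\sigma\Bigl(\frac{\phi_p(t)}{2l}\Bigr)^{1/2}\ge n\ep+\frac\Sigma2\,.
\]
It follows that $\Psi_r(d,x)>0$ for some average $d$ of $l$ points of $\dd$. There are at most $|\dd|^l$ such averages, so $\pp(f(Y)\ge tn)\le|\dd|^le^{-r}$ by Lemma \ref{halflmm}. Letting $r$ increase to $\phi_p(t-\delta_l)$ completes the proof.\qed

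\section{Proof of Theorem \ref{counterthm}}
The \emph{sensitivity} of a Boolean function is the largest number, over all inputs, of coordinates whose flip changes its value. We need a function of small sensitivity that is not constant on any large face of the cube. It is built by composition, a standard device in query complexity; see Tal \cite{tal} for the behavior of such parameters under composition.

\begin{lmm}\label{boollmm}
For every integer $q\ge1$, with $m:=2^{q(2q+1)}$, there is a function $\Gamma:\{0,1\}^m\to\{0,1\}$ of sensitivity at most $2^{-q}m$ that is not constant on any face of dimension greater than $q2^{-q}m$.
\end{lmm}
\begin{proof}
Index $m_0:=2^{2q+1}$ coordinates by the vectors $v=(v_0,\ldots,v_{2q})\in\mathbb F_2^{2q+1}$, and define
\[
Q(v):=v_0+v_1v_2+\cdots+v_{2q-1}v_{2q}\,,\qquad G(x):=Q\Bigl(\sum_vx_vv\Bigr)\,.
\]
Flipping $x_v$ adds $v$ to the argument of $Q$. Since $Q$ takes its two values equally often, $G$ has sensitivity $m_0/2$.

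Suppose that $G$ is constant on a face whose set of free coordinates is $S$. Then $Q$ is constant on a coset of the span of $S$, so the bilinear form $Q(v+v')+Q(v)+Q(v')$ vanishes on that span. This form has rank $2q$, so the span has dimension at most $q+1$. Thus $|S|\le2^{-q}m_0$. In other words, the face fixes at least a fraction $1-2^{-q}$ of the coordinates.

Let $G_1:=G$, and let $G_{j+1}$ be obtained by applying $G$ to the values of $G_j$ on $m_0$ disjoint blocks. A flip changes $G_{j+1}$ only if it changes the value of its block, and that change alters the output of $G$. By induction, $G_j$ has sensitivity at most $(m_0/2)^j$.

Now let $G_{j+1}$ be constant on a face. The blocks on which $G_j$ is not constant can be given either value independently of one another. So $G_j$ must be constant on at least a fraction $1-2^{-q}$ of the blocks. By induction, a face on which $G_j$ is constant fixes at least a fraction $(1-2^{-q})^j\ge1-j2^{-q}$ of the coordinates. Take $\Gamma:=G_q$.
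\end{proof}

\begin{proof}[Proof of Theorem \ref{counterthm}]
Let $q$ be large, put $\rho:=q2^{-q}$, and take $m$ and $\Gamma$ from Lemma \ref{boollmm}. Replacing $\Gamma$ by $1-\Gamma$ if necessary, assume that $\Gamma=1$ on at least half of the vertices. Extend $\Gamma$ multilinearly to $[0,1]^m$, and let
\[
E:=\{y\in[0,1]^m:I_{1/2}(y)\le(1-2\rho)m\log2\}\,.
\]
A point $y\in E$ has at least $2\rho m$ coordinates in $(0,1)$. So the smallest face containing $y$ has a vertex at which $\Gamma$ vanishes, and hence $\Gamma(y)<1$. By compactness, $\Gamma\le1-\gamma$ on $E$ for some $\gamma>0$ that depends only on $q$.

For $n=Tm$, split $x\in[0,1]^n$ into blocks $x^1,\ldots,x^T$ of size $m$, and put
\[
f(x):=\sum_{j=1}^T\Gamma(x^j)\,,\qquad t:=\frac1m\,,\qquad\delta:=\frac{\rho\gamma}m\,.
\]
Then $b\le1$ and $\pp(f(Y)\ge tn)\ge2^{-n/m}$. At a vertex, $\nabla f$ has entries in $\{-1,0,1\}$, of which at most $2^{-q}n$ are nonzero. The number of such vectors is at most $(2^{q+1}e)^{2^{-q}n}$. Finally, if $f(x)\ge(t-\delta)n=(1-\rho\gamma)T$, then at most $\rho T$ blocks of $x$ lie in $E$. Therefore
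\[
\phi_p(t-\delta)\ge(1-\rho)(1-2\rho)n\log2\,.
\]
Choosing $q$ large enough in terms of $\eta$ completes the proof.
\end{proof}

\end{document}
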